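\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{enumerate,algorithm,algpseudocode}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.95\textwidth}
\textbf{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\par\vspace{2mm}}

\title{All-Target CoinChange with Limited Supply in Almost-Linear Time}
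\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bounded CoinChange we hold limited numbers of coins of $n$ kinds and want to pay an exact amount with as few coins as possible. The all-target version asks for the answer for every amount up to $t$. With unlimited supply this takes near-linear time, by a theorem of Deng, Mao and Zhong. With limited supply the best known bound is $\tO(n+t^{3/2})$. We give a randomized algorithm that runs in $\tO(n)+O(t^{1+\eps})$ time for every fixed $\eps>0$. More generally, for Bounded Knapsack with arbitrary profits, we compute the optimum for every exact weight up to $t$ with additive error $\eta p_{\max}$ in $\tO(n)+O(t^{1+\eps}/\eta)$ time. The result extends to any fixed number of equality constraints, with $t$ replaced by the number of right-hand sides.
\end{abstract}

\section{Introduction}

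\subsection{Background}

Suppose we are given coin values $w_1,\dots,w_n$, supplies $u_1,\dots,u_n$ and a bound $t$. For each $z\in[0,t]$ we want to minimize $\sum_i m_i$ over integers $0\le m_i\le u_i$ with $\sum_i w_im_i=z$. We call this problem \emph{All-Target Bounded CoinChange}. If each type has a profit $p_i$ and we maximize $\sum_i p_im_i$ instead, we get \emph{All-Target Bounded Knapsack}.

For unlimited supply, the running time of All-Target CoinChange went from $\tO(t^{3/2})$ \cite{LPV} to $\tO(t^{4/3})$ \cite{CH}, and then to near-linear in the work of Deng, Mao and Zhong \cite{DMZ}. Their algorithm uses the fact that some optimal solution has only logarithmically many kinds of coins. Limited supply destroys this property: with one coin of each kind, a target may need $\Theta(\sqrt t)$ kinds.

With limited supply, Bringmann \cite{Bri} finds all feasible targets in $\tO(n+t)$ time, but his algorithm does not optimize. Bhati, Dhar, Dutta, Rajasree and W\k{e}grzycki \cite{BDDRW} recently computed the largest cardinality of a solution for all targets in $\tO(n+t^{3/2})$ time, by a method that applies equally to the smallest cardinality. They ask whether $\tO(n+t^{4/3})$ is possible.

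For a single target, Jin and Mao \cite{JM} and Chen, Mao and Zhang \cite{CMZ} recently solved SubsetSum in time almost linear in $n+\max_i w_i$. The latter paper also handles several constraints, and hence cardinalities and small objectives. Running it once for each target takes about $t^2$ time when the weights are large.

It matters that the weight must be \emph{exactly} $z$. If it only has to be at most $z$, the optimum is within $p_{\max}=\max_i|p_i|$ of a concave function of $z$, and such functions can be convolved quickly \cite{BC}. With exact weights, already the coins $1$ and $\sqrt t$ make the optimum oscillate with amplitude about $\sqrt t$.

\subsection{Main results}

We show that almost-linear time is possible with limited supply. The following bounds hold for every fixed $\eps>0$, by randomized algorithms that are correct for all targets with high probability.

\begin{description}
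\item[All-Target Bounded Knapsack (Theorem \ref{thm:main})] For arbitrary profits and $\eta\in(0,1]$, all optima can be computed with additive error $\eta p_{\max}$ in $\tO(n)+O(t^{1+\eps}/\eta)$ time.
\item[Several constraints (Theorem \ref{thm:exact})] For a fixed number of equality constraints with nonnegative coefficients, and integer profits in $[-p,p]$, the exact optima for all $T$ right-hand sides in a box at the origin can be computed in $\tO(n)+O(T^{1+\eps}p)$ time.
\item[All-Target Bounded CoinChange (Theorem \ref{thm:coin})] The smallest and the largest number of coins for every target can be computed in $\tO(n)+O(t^{1+\eps})$ time.
\end{description}

The last result answers the question of \cite{BDDRW} and comes within a factor $t^\eps$ of the output size. The error in the first result is a fraction of the profit of one item, however many items the solution has. Replacing $1/\eta$ by a power of $\log(1/\eta)$ would give an almost-linear algorithm for $(\min,+)$ convolution, through the reduction in \cite[Section 1.2]{DMZ}. That problem was only recently shown to be truly subquadratic \cite{AV}. Unlike \cite{DMZ}, we obtain neither a polylogarithmic overhead nor a deterministic algorithm.

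\subsection{Technical overview}

\paragraph{Adding a batch to a table}
Let $k$ be the largest number of items in a solution, and scale $p_{\max}$ to $1$. Convolving sets of (weight, profit) pairs costs about $tk$, and we want to save the factor $k$. We add the items in polylogarithmically many batches. Each batch lifts to a lattice of constant dimension, where its fractional solutions form a convex set $Z$. A point deep inside $Z$ is always beaten by an integral solution of the same weight, so optimal solutions lie near the boundary.

\paragraph{Optimal solutions rarely cross}
Different entries of the current table need different parts of the boundary, and we cannot afford to try every part with every entry. Picture each optimal solution as a segment from its table entry to its target. If two segments meet midway, we can exchange their second halves. The result is a deep point unless both segments point to the same flat part of the boundary. So different parts use almost disjoint sets of intermediate points, and these sets pay for the convolutions. We use this argument to refine a family of \emph{cells}, each of which pairs a region of $Z$ with a set of table entries. A round shrinks the total cost by nearly a factor $K=t^{\Omega(1)}$, and constantly many rounds suffice.

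\paragraph{Relation to earlier techniques}
Both \cite{JM} and \cite{CMZ} lift to constant dimension, fill the interior of a zonotope using a reserve of items, and cover the boundary by Macbeath regions. We take this outline from them, together with the idea of evaluating a region by Bringmann's color coding \cite{Bri}. Top-down refinement also appears in \cite{CMZ}. Our main new step is Lemma \ref{lem:refine}, which works against an arbitrary table and for all targets at once. We also replace the inverse theorem of Conlon, Fox and Pham \cite{CFP}, on which both papers rely, with an elementary lifting, and we keep the profit as a real coordinate.

\section{Preliminaries}

Fix $d\ge1$. For positive integers $t_1,\dots,t_d$, let $\cT=\prod_{j=1}^d\{0,\dots,t_j\}$ and $T=|\cT|$.

\defproblem{All-Target Bounded Knapsack}
{$t_1,\dots,t_d$, and $n$ types with weights $w_i\in\cT\setminus\{0\}$, profits $p_i\in\mathbb{Q}$ and supplies $u_i\in\ZZ_+$.}
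{For each $z\in\cT$, output $\opt(z)=\max\{\sum_ip_im_i : \sum_iw_im_i=z,\ m_i\in\{0,\dots,u_i\}\}$, where $\max\emptyset=-\infty$.}

All-Target Bounded CoinChange is the case $d=1$, $p_i=-1$.

We use the word RAM, and input numbers fit in $O(1)$ words. Fix $\eps\in(0,1)$. All constants may depend on $d$ and $\eps$, and we assume that $T$ exceeds a suitable constant. Except in the term $\tO(n)$, the notation $\tO$ hides powers of $\log T$. High probability means $1-T^{-c}$ for any desired constant $c$.

The \emph{size} of a weight $w$ is $\sigma(w)=\max_j w^{(j)}/t_j$. A solution uses at most $1/\sigma(w)$ copies of weight $w$, so after sorting we keep only that many, the most profitable ones. At most $2T/j$ nonzero weights have size at most $1/j$. Hence $O(T\log T)$ copies remain, and we treat them as separate 0-1 \emph{items}. We scale the profits into $[-1,1]$. If $\eta<1/T$, the textbook dynamic program is fast enough. Otherwise we can round the profits down to $O(\log T)$ bits with negligible loss.

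For a set $I$ of items, $w(I)$ and $p(I)$ are its total weight and profit. For a set $A$ of items, let $k(A)$ be the largest number of items of $A$ with total size at most $d$. Every $I\subseteq A$ with $w(I)\in\cT$ has $|I|\le k(A)$. Order the items of each weight by decreasing profit. A \emph{prefix solution} in $A$ takes an initial segment of the items of $A$ of each weight.

A \emph{table} is a function $f:\cT\to\RR\cup\{-\infty\}$. Adding a set $Y$ of items to it gives the table
\[
(f\oplus Y)(z)=\max\{f(z')+p(I) : z'\in\cT,\ I\subseteq Y,\ z'+w(I)=z\}.
\]
The maximum is always attained by a prefix solution.

We use the following known tools. The first extends to vectors of constant dimension by encoding them as integers.

\begin{lemma}[\cite{BFN}; for witnesses see e.g.\ \cite{LP}]\label{lem:conv}
For nonempty sets $X,X'\subseteq\{0,\dots,N\}$, the sumset $X+X'$ can be computed in $|X+X'|(\log N)^{O(1)}$ time. One representation of each of its elements can be found in $N(\log N)^{O(1)}$ total time.
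\end{lemma}

\begin{lemma}[Ellipsoid method, {\cite[Chapters 4 and 6]{GLS}}]\label{lem:gls}
Let $Z$ be a full-dimensional rational polyhedron of constant dimension that contains no line, given by a linear optimization oracle. Suppose its vertices, its extreme rays and all queries have $\tO(1)$ bits. Each of the following takes $\tO(1)$ time and oracle calls: testing whether a point is interior; intersecting $Z$ with a line; writing a point of $Z$ as a convex combination of oracle answers plus a recession vector; and, for interior $x$, finding an ellipsoid $E$ centered at $0$ with $E\subseteq(Z-x)\cap(x-Z)\subseteq O(1)E$.
\end{lemma}

\section{Combinatorial Properties}

We first find a large batch of items whose weights are generated, in many disjoint ways, by a few of them. A \emph{switch} for a vector $b$ is a pair $(I^+,I^-)$ of disjoint sets of items with $w(I^+)-w(I^-)=b$.

\begin{lemma}[Batch selection]\label{lem:batch}
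Given a set $A'$ of at least $T^{\eps/10}/2$ items, in $\tO(T)$ time we can find, with high probability, a subset $Y$ with $|Y|\ge|A'|/2$ and a set $B$ of $r=O(\log T)$ weights occurring in $Y$ such that:
\begin{enumerate}[(i)]
\item every weight $w$ in $Y$ equals $\sum_{b\in B}\lambda_w(b)\,b$ for a computed $\lambda_w\in\ZZ^B$ of norm $\tO(1)$;
\item every $b\in B$ has at least $|Y|/\tO(1)$ pairwise disjoint switches in $Y$, each with $\tO(1)$ items.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a list of weights \emph{dissociated} if no nontrivial $\{0,\pm1\}$-combination of it vanishes. Its subset sums are then distinct, so its length is at most some $r_0=O(\log T)$. Take $R=O(\log T)$ with $2^R>(2R)^dT$, and let $s=8r_0R$.

For a set $X$ of items, let $P_X(w)$ be the probability that $w$ is a $\{0,\pm1\}$-combination of the weights of $s$ independent uniform items of $X$. Among $s+1$ such items, those that are not combinations of the others are dissociated. By symmetry, the average of $1-P_X$ over $X$ is at most $r_0/s$. So at most a $4r_0/s$ fraction of $X$ has $P_X<3/4$.

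For one sample, dynamic programming lists all combinations in $\tO(T)$ time. With $O(\log T)$ samples we therefore find a subset of $X$ that contains every item with $P_X\ge3/4$ and no item with $P_X<1/2$. Iterating from $Y_0=A'$ gives $Y_0\supseteq\dots\supseteq Y_R$ with $|Y_R|\ge|A'|/2$.

Let $\Sigma_j(X)$ be the set of sums of at most $j$ terms $\pm w$, where $w$ is a weight in $X$ and repetition is allowed. Suppose a weight $w$ in $Y_i$ is not in $\Sigma_{2R}(Y_{i+1})$. Then $\Sigma_{R-i-1}(Y_{i+1})$ and its translate by $w$ are disjoint subsets of $\Sigma_{R-i}(Y_i)$. If this happened for every $i<R$, we would have $2^R\le|\Sigma_R(Y_0)|\le(2R)^dT$, which is false. So for some $i$ all weights in $Y_i$ lie in $\Sigma_{2R}(Y_{i+1})$. Lemma \ref{lem:conv} finds this $i$ and the representations.

Let $Y=Y_i$, and greedily choose a maximal dissociated set $B$ of weights in $Y_{i+1}$. Every weight in $Y_{i+1}$ is a $\{0,\pm1\}$-combination of $B$, which dynamic programming finds. This gives (i).

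For (ii), recall that $P_Y(b)\ge1/2$. As long as at most $|Y|/(8s)$ items have been used, a sample avoids them and repeats no item with probability at least $3/4$. Some sample therefore yields a new switch. We obtain at least $|Y|/(8s^2)$ switches in this way.
\end{proof}

For $b\in B$ we take $\lambda_b$ to be the unit vector of $b$. Let $\rho=\lceil T^{\eps/(10(d+1))}\rceil$. A \emph{short relation} is a vector $\lambda\in\ZZ^B$ with $\sum_b\lambda(b)b=0$ and $\|\lambda\|_\infty\le\rho$. Let $W$ be the real span of the short relations.

\begin{lemma}[Lifting]\label{lem:lift}
$W$ has codimension $O(1)$ in $\RR^B$, and a basis of it can be computed in $\tO(T^{1+\eps/10})$ time.
\end{lemma}

\begin{proof}
Choose $J\subseteq B$ whose unit vectors span a complement of $W$. The map $\lambda\mapsto\sum_b\lambda(b)b$ is injective on $\{0,\dots,\rho\}^J$. Hence $\rho^{|J|}\le(r\rho)^dT$, and $|J|=O(1)$.

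To compute $W$, process the elements of $B$ in turn with coefficients $0,\dots,\rho$, storing one coefficient vector for each sum reached. Whenever a sum is reached twice, record the difference of the two vectors, which is a short relation. By induction, each vector of $\{0,\dots,\rho\}^B$ is congruent to the stored vector with the same sum, modulo the recorded relations. Every short relation is a difference of two such vectors with equal sums, so the recorded relations span $W$. The time is $\tO(\rho^{d+1}T)$.
\end{proof}

Let $D-1$ be the codimension of $W$. Since $W$ is rational, the Hermite normal form gives a linear map $\varphi:\RR^B\to\RR^{D-1}$ with kernel $W$ and $\varphi(\ZZ^B)=\ZZ^{D-1}$. Write $\varphi_w=\varphi(\lambda_w)$. We lift item $i\in Y$ to
\[
a_i=(\varphi_{w_i},p_i)\in\GG,\qquad\text{where }\GG=\ZZ^{D-1}\times\RR,
\]
and write $a(I)$ and $\varphi(I)$ for the sums of $a_i$ and $\varphi_{w_i}$ over $I$. The map $\lambda\mapsto\sum_b\lambda(b)b$ vanishes on $W$. So there is a linear map $\pi:\RR^D\to\RR^d\times\RR$ that preserves the last coordinate, maps $\GG$ into $\ZZ^d\times\RR$, and has $\pi(a_i)=(w_i,p_i)$. We call the two parts of $\pi(x)$ the weight and the profit of $x$.

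A switch for $b$ from Lemma \ref{lem:batch} gives a relation of norm $\tO(1)\le\rho$. It therefore also satisfies $\varphi(I^+)-\varphi(I^-)=\varphi_b$. With $e=(0,\dots,0,1)$, define
\[
\BB=\conv\{\pm\varphi_{w_i} : i\in Y\}\times[-1,1],\qquad
Z=\Big\{\sum_{i\in Y}\theta_ia_i-\beta e : \theta\in[0,1]^Y,\ \beta\ge0\Big\}.
\]

\begin{lemma}[Deep points are beaten]\label{lem:deep}
There is $\rho'=\tO(\rho)$, $\rho'\ge\rho$, with the following property. If $v\in\GG$ and $v+\rho'\BB\subseteq Z$, then some $I\subseteq Y$ has the same weight as $v$ and strictly larger profit.
\end{lemma}

\begin{proof}
Let $N=2r\rho$. Since $|Y|\ge T^{\eps/10}/4$, we can greedily reserve $2N$ switches for each $b\in B$, all disjoint. Let $S$ be the set of their $\tO(\rho)$ items. For each $b$, let $I_0\subseteq S$ take the side $I^+$ in $N$ of its switches and the side $I^-$ in the others. By changing sides we can realize $\varphi(I_0)+\varphi(\lambda)$ with a subset of $S$, for every integer $\lambda$ with $\|\lambda\|_\infty\le N$.

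Write $Z=Z'+Z_S$, where $Z_S=\sum_{i\in S}[0,a_i]\subseteq|S|\BB$ and $Z'$ is defined like $Z$ for $Y\setminus S$. Put $v'=v-a(I_0)+(|S|+D+1)e$ and $\rho'=3|S|+D+1$. Then $v'+Z_S\subseteq v+\rho'\BB\subseteq Z'+Z_S$. Comparing support functions shows that $v'\in Z'$.

Take a representation of $v'$ with at most $D$ fractional coefficients $\theta_i$, and let $I_1=\{i:\theta_i=1\}$. The vector $g=\sum_{\theta_i<1}\theta_i\varphi_{w_i}$ is integral, because $v'$ and $a(I_1)$ lie in $\GG$. Thus $g=\varphi(\lambda)$ for an integer $\lambda$, and also $g=\varphi(\bar\lambda)$ for a real $\bar\lambda$ of norm $\tO(1)$. Expand $\lambda-\bar\lambda\in W$ in a basis of short relations, and subtract the integer parts from $\lambda$. Now $\|\lambda\|_\infty\le\tO(1)+r\rho\le N$.

So some $I_2\subseteq S$ has $\varphi(I_2)=\varphi(I_0)+g$, and $I=I_1\cup I_2$ has the weight of $v$. Passing from $v'$ to $I_1$ loses at most $D$ in profit, and passing from $I_0$ to $I_2$ loses at most $|S|$. Hence $p(I)$ exceeds the profit of $v$.
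\end{proof}

We measure distances in $Z$ relative to its boundary. The \emph{Macbeath region} of $x\in Z$, translated to the origin, is $M(x)=(Z-x)\cap(x-Z)$. For interior $x$ it is a symmetric convex body, and we write $\|\cdot\|_x$ for the norm whose unit ball it is. Let
\[
\delta(v,x)=1+\|v-x\|_x .
\]
This quantity is not symmetric. The following facts are standard (cf.\ \cite{ELR}).

\begin{lemma}\label{lem:mac}
Let $v,v'\in Z$, and let $x,x'$ be interior points of $Z$.
\begin{enumerate}[(a)]
\item $M(v)\subseteq\delta(v,x)M(x)$.
\item $\delta(v,x')\le\delta(v,x)\,\delta(x,x')$.
\item If $x=\gamma v+(1-\gamma)v'$ with $0<\gamma\le1$, then $\delta(v,x)\le1+1/\gamma$.
\item If $\|\xi\|_x\le1/2$, then $x+\xi$ is interior, $\delta(x+\xi,x)\le2$ and $\delta(x,x+\xi)\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $b=\|v-x\|_x$, which we may assume is positive. Then $y=x-(v-x)/b$ lies in $Z$, and $x=(v+by)/(1+b)$. So $v\pm\xi\in Z$ implies $x\pm\xi/(1+b)\in Z$.

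(b) By (a), $\|v-x'\|_{x'}\le\delta(x,x')\|v-x\|_x+\delta(x,x')-1$.

(c) Both $x+\gamma(v-x)$ and $x-\gamma(v-x)=\gamma^2v+(1-\gamma^2)v'$ lie in $Z$.

(d) The point $x+\xi$ is the midpoint of $x$ and $x+2\xi\in Z$, so $M(x+\xi)\supseteq M(x)/2$.
\end{proof}

For $C\subseteq\RR^D$ let $[C]=\pi(C\cap\GG)$. For $X\subseteq\ZZ^d\times\RR$, let $\mu(X)$ be the sum over all weights of the Lebesgue measure of the profits at that weight. A set whose profits are multiples of $\zeta$ has at most $\mu(X)/\zeta$ points, provided it stays inside $X$ when its profits are thickened by $\pm\zeta$. This is how $\mu$ will bound running times.

\begin{lemma}\label{lem:measure}
Let $Q\subseteq\RR^D$ be a symmetric convex body, and let $U\subseteq\ZZ^d\times\RR$ be finite.
\begin{enumerate}[(a)]
\item If $C$ is a translate of $bQ$, then $\mu(U+[C])\le(2b+1)^D\mu(U+[Q])$.
\item If $[Q]$ has two distinct weights, then $\mu([hQ])\ge(h^2/4)\,\mu([Q])$ for every integer $h\ge1$.
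\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a maximal subset of $C\cap\GG$ whose nonzero differences avoid $Q$. By volume it has at most $(2b+1)^D$ points. The translates of $Q\cap\GG$ by these points cover $C\cap\GG$.

(b) Order the weights $z_1<\dots<z_N$ of $[Q]$ lexicographically. Put $z_l'=z_{l+1}$ for $l<N$, and $z_N'=z_{N-1}$. The weights $(h-j)z_l+jz_l'$ with $0\le j<h/2$ are all distinct. At each of them, $[hQ]$ contains a translate of the profit set of $[Q]$ at $z_l$, dilated by $h-j\ge h/2$.
\end{proof}

Let $\nu$ be the number of distinct weights in $Y$. A bounded linear objective over $Z$ is maximized by a prefix solution. Binary search and prefix sums find it in $\tO(\nu)$ time, so each operation of Lemma \ref{lem:gls} costs $\tO(\nu)$. In particular, so does an evaluation of $\delta$.

\begin{lemma}[Local coordinates]\label{lem:box}
Suppose $M(o)\supseteq\alpha\BB$ with $\alpha>0$. In $\tO(\nu)$ time we can find a basis $g_1,\dots,g_D$ of $\RR^D$, with $g_D=e$, such that
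\[
\GG=\ZZ g_1+\dots+\ZZ g_{D-1}+\RR g_D,\qquad
\Big\|\sum_ly_lg_l\Big\|_o=\Theta\big(\max_l|y_l|\,\|g_l\|_o\big),\qquad
\|g_l\|_o=O(1/\alpha).
\]
\end{lemma}

\begin{proof}
The ellipsoid of Lemma \ref{lem:gls} gives a Euclidean norm within a constant factor of $\|\cdot\|_o$. The vectors of $\GG$ orthogonal to $e$ in this norm form a lattice. Take an LLL-reduced basis of it \cite{LLL}. Its orthogonality defect is $O(1)$, which gives the second property. For each $l<D$, some $(\varphi_w,0)\in\BB$ has a nonzero integer as its $l$-th coordinate, and $e\in\BB$. This gives the third property.
\end{proof}

\section{Cell Refinement}\label{sec:refine}

Let $A$ be a set of items with $k=k(A)>T^{\eps/10}$. Let $Y\subseteq A$ be a batch as in Lemma \ref{lem:batch}, with at least $k/4$ items, each of size at most $4d/k$. Let $f$ be a table whose finite values lie in $[-k-1,k+1]$. Our goal in this section and the next is to compute $f\oplus Y$.

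A \emph{source} is a point $q=(z,f(z))$ with $f(z)$ finite. A pair $(q,v)$ is \emph{optimal} if $q$ is a source, $v=a(I)$ for a prefix solution $I$ in $Y$, and $q+\pi(v)$ lies on the graph of $f\oplus Y$.

\begin{definition}[Cell]
A \emph{cell} $(o,U)$ consists of an interior point $o$ of $Z$ and a nonempty set $U$ of sources. Its \emph{cost} is $\mu(o,U)=\mu(U+[M(o)])$. It is \emph{$\alpha$-wide} if $M(o)\supseteq\alpha\BB$. It \emph{covers} $(q,v)$ if $q\in U$ and $\delta(v,o)\le G$.
\end{definition}

Here $G=\tO(1)$ is fixed by the next lemma. We take $G\ge\log T$, so it exceeds all constants that we meet. An $\alpha$-wide cell with $\alpha\ge1$ satisfies
\begin{equation}\label{eq:share}
\mu(o,U)\ge\alpha\max(|U|,\nu),
\end{equation}
because $[M(o)]$ contains the profit interval $[-\alpha,\alpha]$ at every weight in $Y$.

\begin{lemma}\label{lem:root}
For a suitable $G=\tO(1)$, we can compute in $\tO(T)$ time a $k/\tO(1)$-wide cell of cost $O(Tk)$ that covers all optimal pairs.
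\end{lemma}

\begin{proof}
Let $U$ contain all sources. Put $\gamma=k/(8|Y|)\le1/2$ and $o=\gamma a(Y)-ke$. Changing the coefficients by $\pm\gamma$ along all switches for $b$ moves $o$ by at least $k/\tO(1)$ times $\varphi_b$. It changes the profit by at most $k/8$, which we can cancel by adjusting $\beta$. Also $ke\in M(o)$. By Lemma \ref{lem:batch}(i), the cell is $k/\tO(1)$-wide. An optimal pair has $v-o\in3k\BB$, so $\delta(v,o)=\tO(1)$.

Now let $o\pm\xi\in Z$, with coefficients $(\theta^\pm,\beta^\pm)$. The weights of these two points are nonnegative, and their sum is at most $dt_j$ in coordinate $j$. So $\sum_i\theta_i^\pm\sigma(w_i)\le d^2$, and the definition of $k$ gives $\sum_i\theta_i^\pm\le d(k+1)$. Comparing profits then gives $\beta^++\beta^-=O(k)$. Hence $M(o)\subseteq O(k)\BB$. Every point of $U+[M(o)]$ therefore has weight $O(t_j)$ in coordinate $j$ and profit $O(k)$, in absolute value.
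\end{proof}

Let $L=\lceil20D/\eps\rceil$ and $m=DL$. Let $\Gamma$ be an integer of order $T^c$, for a small constant $c>0$ chosen later, and put $K=\Gamma^L$.

\begin{lemma}[Refinement]\label{lem:refine}
Given an $\alpha$-wide cell $(o,U)$ with $\alpha\ge K^2\rho'$, in $K^{O(D)}\mu(o,U)/\alpha$ time we can compute a family of cells such that:
\begin{enumerate}[(i)]
\item each of them is $\alpha/(G^{m+1}K)$-wide;
\item every optimal pair covered by $(o,U)$ is covered by one of them;
\item their total cost is $\tO(\Gamma^{2D}/K)\,\mu(o,U)$.
\end{enumerate}
\end{lemma}

The algorithm needs a finite set of candidate centers and a test that recognizes beaten points. We set these up first.

\paragraph{Candidates}
Take the basis of Lemma \ref{lem:box}. Choose positive integers $h_l$ with $h_l\|g_l\|_o=\Theta(K^{-2})$, small enough that the box $Q=\{\sum_ly_lg_l:|y_l|\le h_l\}$ lies in $K^{-2}M(o)$. The \emph{grid} is $\sum_l\ZZ h_lg_l\subseteq\GG$. Any point can be \emph{rounded} to the grid by adding a vector of $Q$. For $0\le i\le m+1$, let
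\[
\Omega_i=\{x\text{ a grid point interior to }Z : \delta(x,o)\le G^{i+2},\ \delta(o,x)\le G^{i+1}K\}.
\]
These sets are nested and have $\tO(K^{2D})$ points.

\paragraph{Beaten points}
For $0\le j\le3m+6$, let
\[
C_j=\{\omega\in\GG\text{ interior to }Z : \delta(\omega,o)\le2^jG^{m+3},\ \delta(o,\omega)\le2^jK/G^2\},
\qquad H_j=U+\pi(C_j).
\]
Each $\omega\in C_j$ has $M(\omega)\supseteq M(o)/K\supseteq\rho'\BB$. So Lemma \ref{lem:deep} gives
\begin{equation}\label{eq:beaten}
q+\pi(v)\notin H_j\quad\text{for every optimal pair }(q,v).
\end{equation}
Let $j<3m+6$, and let $\xi\in\GG$ have $\|\xi\|_o\le2G/K$. For $\omega\in C_j$ we have $\|\xi\|_\omega\le2^{j+1}/G\le1/2$. Lemma \ref{lem:mac}(b,d) then gives
\begin{equation}\label{eq:stable}
C_j+\xi\subseteq C_{j+1},\qquad H_j+\pi(\xi)\subseteq H_{j+1}.
\end{equation}

\begin{lemma}\label{lem:test}
Put $j_i=3(m+1-i)$. In $K^{O(D)}\mu(o,U)/\alpha$ time we can construct sets $X_0,\dots,X_{m+1}$, with $\tO(1)$-time membership queries, such that $H_{j_i}\subseteq X_i\subseteq H_{j_i+2}$.
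\end{lemma}

\begin{proof}
Let $F$ consist of the points $q+\pi(x)$ with $q\in U$ and $x$ a grid point of $C_{j_i+1}$. By \eqref{eq:share} we can afford to list $F$. By \eqref{eq:stable}, any set between $F+[Q]$ and $F+[2Q]$ will do.

The set $[Q]$ is the sum of $D-1$ arithmetic progressions and the profit interval $[-h_D,h_D]$. Write the progressions as a sum of $s=\tO(1)$ two-point sets, and add these to $F$ one at a time. After each addition, keep one point in each bucket, where a bucket has a fixed weight and a profit range of length $h_D/s$. At the end, thicken the profit of each remaining point by $\pm2h_D$. The discards move a point by at most $h_D$ in total, so the result lies between $F+[Q]$ and $F+[2Q]$. We store it as sorted lists of intervals.

The occupied buckets always lie in $U+[o+\tO(1)M(o)]$. By Lemma \ref{lem:measure}(a) there are $\tO(\mu(o,U)/h_D)$ of them, and $h_D=\Omega(\alpha/K^2)$.
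\end{proof}

Call two candidates $x,x'$ \emph{close} if $\|x-x'\|_x\le1/100$ or $\|x-x'\|_{x'}\le1/100$. In that case $\delta(x,x')$ and $\delta(x',x)$ are at most $2$. Algorithm \ref{alg:refine} assigns a source to a candidate only if no unbeaten candidate with a much larger region can take its place.

\begin{algorithm}[H]
\caption{Refining a cell}\label{alg:refine}
\begin{algorithmic}[1]
\Procedure{Refine}{$o,U$}
\State Compute $\Omega_i$ and $X_i$ for $0\le i\le m+1$, and $\delta$ on all pairs of candidates
\State Choose a maximal set $\mathcal{N}\subseteq\Omega_m$ with no two distinct points close
\State For each $x\in\Omega_m$, choose $c(x)\in\mathcal{N}$ close to $x$
\For{$q\in U$}
  \State $E_i(q)\gets\{x\in\Omega_i : q+\pi(x)\notin X_i\}$ for $0\le i\le m+1$
  \For{$0\le i\le m$ and $x\in E_i(q)$}
    \If{every $x'\in E_{i+1}(q)$ with $\delta(x,x')\le18$ has $\delta(x',x)\le\Gamma$}\label{line:terminal}
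      \State Insert $q$ into $U_{c(x),i}$
    \EndIf
  \EndFor
\EndFor
\State \Return the cells $(c,\bigcup_iU_{c,i})$, $c\in\mathcal{N}$, whose source set is nonempty
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
The running time follows from Lemma \ref{lem:test} and \eqref{eq:share}. Part (i) follows from $\delta(o,c)\le G^{m+1}K$ and Lemma \ref{lem:mac}(a). Call $(q,x,i)$ \emph{terminal} if it passes the test on line \ref{line:terminal}.

\medskip\noindent\emph{Part (ii).}
Let $(q,v)$ be an optimal pair covered by $(o,U)$. Put $\bar x=(1-1/K)v+o/K$. Then $\delta(\bar x,o)\le G$, and Lemma \ref{lem:mac}(c) gives $\delta(o,\bar x)\le K+1$ and $\delta(v,\bar x)\le3$. Round $\bar x$ to a grid point $x_0$. The rounding has $\|\cdot\|_{\bar x}$-norm at most $(K+1)/K^2\le1/2$. Hence $x_0\in\Omega_0$ and $\delta(v,x_0)\le6$.

We also have $\|v-x_0\|_o\le2G/K$. If $q+\pi(x_0)$ were in $X_0\subseteq H_{3m+5}$, then \eqref{eq:stable} would contradict \eqref{eq:beaten}. So $x_0\in E_0(q)$.

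As long as $(q,x_i,i)$ is not terminal, choose $x_{i+1}\in E_{i+1}(q)$ with $\delta(x_i,x_{i+1})\le18$ and $\delta(x_{i+1},x_i)>\Gamma$. The convex set $18M(x_{i+1})$ contains $M(x_i)$. It also contains $\pm(x_{i+1}-x_i)$, whose $\|\cdot\|_{x_i}$-norm exceeds $\Gamma-1$. So it contains $\Omega(\Gamma)$ disjoint translates of $M(x_i)/2$, and
\[
\vol M(x_{i+1})\ge\Omega(\Gamma)\vol M(x_i).
\]
By Lemma \ref{lem:mac}(a), the volumes of the regions of any two candidates differ by a factor $\tO(K^D)=\tO(\Gamma^m)$. So we cannot make $m+1$ such steps, and some $(q,x_i,i)$ with $i\le m$ is terminal. Then $q\in U_{c(x_i),i}$ and $\delta(v,c(x_i))\le6\cdot18^m\cdot2\le G$.

\medskip\noindent\emph{Part (iii).}
Fix $i\le m$. Call the multiples of $2G^2/K$ in $[1/4,1/2]$ \emph{times}. For each time $\tau$ and each $c\in\mathcal{N}$, round $\tau c+(1-\tau)o$ to a grid point $y_{c,\tau}$, and let
\[
P_{c,\tau}=U_{c,i}+\pi(y_{c,\tau})+[M(c)/100].
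\]
By Lemma \ref{lem:measure}(a), $\mu(P_{c,\tau})=\Omega(\mu(U_{c,i}+[M(c)]))$. All the sets $P_{c,\tau}$ lie in $U+[o+\tO(1)M(o)]$, which has measure $\tO(\mu(o,U))$. There are $K/\tO(1)$ times. It therefore suffices to show that every point lies in $O(\Gamma^{2D})$ of these sets.

A point of $P_{c,\tau}$ has the form $q+\pi(y)$, where $(q,x,i)$ is terminal, $c(x)=c$, and
\[
y=\tau x+(1-\tau)o+\xi\in\GG,\qquad\|\xi\|_x\le1/16.
\]
Indeed, $\tau(c-x)$ contributes at most $1/100$ to $\|\xi\|_x$, the vector from $M(c)/100$ contributes at most $1/50$, and the rounding contributes $\tO(1/K)$.

Suppose the same point equals $q'+\pi(y')\in P_{c',\tau'}$, with $x'$ and $\xi'$ defined likewise and $\tau\ge\tau'$. Exchange the two solutions by setting $\omega=x-y+y'\in\GG$. Then
\begin{equation}\label{eq:swap}
q+\pi(x)=q'+\pi(\omega),
\end{equation}
and
\[
\omega=(\tau-\tau')\,o+\frac{1-\tau}2\,x+\frac{\tau'}2\,x'
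+\frac{1-\tau}2\Big(x-\frac{2\xi}{1-\tau}\Big)+\frac{\tau'}2\Big(x'+\frac{2\xi'}{\tau'}\Big).
\]
The two points in parentheses are within distance $1/2$ of $x$ and $x'$, in their respective norms. So $\omega$ is a convex combination of five interior points of $Z$. Convexity of $\delta(\cdot,o)$ and Lemma \ref{lem:mac} give
\[
\delta(\omega,o)\le2G^{i+2},\qquad\delta(x,\omega)\le5,\qquad\delta(x',\omega)\le9.
\]

First suppose $\tau>\tau'$. Then $\delta(o,\omega)\le1+1/(\tau-\tau')\le K/G^2$, so $\omega\in C_0$. By \eqref{eq:swap}, $q+\pi(x)\in H_0\subseteq X_i$, which contradicts $x\in E_i(q)$. Hence $\tau=\tau'$.

Now round $\omega$ to a grid point $x''$. Since $\delta(o,\omega)\le5G^{i+1}K$, the rounding has $\|\cdot\|_\omega$-norm at most $1/2$. It follows that
\[
x''\in\Omega_{i+1},\qquad\delta(x,x'')\le10,\qquad\delta(x',x'')\le18.
\]
If $q'+\pi(x'')$ were in $X_{i+1}\subseteq H_{j_i-1}$, then \eqref{eq:stable} and \eqref{eq:swap} would put $q+\pi(x)$ in $H_{j_i}\subseteq X_i$. So $x''\in E_{i+1}(q')$. As $(q',x',i)$ is terminal, $\delta(x'',x')\le\Gamma$, and therefore $\delta(x,x')\le10\Gamma$. Since $\tau=\tau'$, we can reverse the roles of the two points. Thus both $\delta(c,c')$ and $\delta(c',c)$ are at most $40\Gamma$.

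Fix $c$. All such centers $c'$ lie within distance $40\Gamma$ of $c$ in the norm $\|\cdot\|_c$. No two of them are close, and $\|\cdot\|_{c'}\le40\Gamma\|\cdot\|_c$. So they are pairwise more than $1/(4000\Gamma)$ apart in $\|\cdot\|_c$. By volume there are $O(\Gamma^{2D})$ of them. Summing over the $m+1$ values of $i$ proves (iii).
\end{proof}

\section{Cell Evaluation}

It remains to evaluate a cell in time close to its cost, and then to assemble the algorithm.

\subsection{Evaluating One Cell}

All solutions covered by a cell are close to a single base solution.

\begin{lemma}\label{lem:base}
Given a cell $(o,U)$, in $\tO(\nu)$ time we can find a prefix solution $I_0$ such that every $I\subseteq Y$ with $\delta(a(I),o)\le G$ satisfies $\sum_{i\in I\triangle I_0}\|a_i\|_o=O(G)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gls}, write $o=\sum_i\theta_ia_i-\beta e$, where $\theta$ is a convex combination of prefix solutions. Then $I_0=\{i:\theta_i\ge1/2\}$ is a prefix solution.

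Let $\chi$ be the indicator vector of $I$, and let $x=(a(I)+o)/2$. For every choice of signs, the point $x+\frac12\sum_i\pm(\chi_i-\theta_i)a_i$ lies in $Z$, since each of its coefficients is $\chi_i$ or $\theta_i$. So all the signed sums lie in $2M(x)\subseteq2G\,M(o)$. For each coordinate of Lemma \ref{lem:box}, choose the signs that make all terms nonnegative in that coordinate. Adding the $D$ resulting bounds gives $\sum_i|\chi_i-\theta_i|\,\|a_i\|_o=O(G)$. Finally, $|\chi_i-\theta_i|\ge1/2$ on $I\triangle I_0$.
\end{proof}

\begin{lemma}\label{lem:eval}
Given a $1$-wide cell $(o,U)$, in $T^{o(1)}\mu(o,U)/\eta$ time we can compute a list of points on or below the graph of $f\oplus Y$ with the following property. For any fixed optimal pair $(q,v)$ covered by the cell, with high probability the list has a point with the weight of $q+\pi(v)$ whose profit is smaller by at most $\eta$.
\end{lemma}

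\begin{proof}
In this proof we compute norms by the maximum norm of Lemma \ref{lem:box}, which is within a constant factor of $\|\cdot\|_o$. The \emph{flip} of item $i$ is $a_i$ if $i\notin I_0$, and $-a_i$ otherwise. By Lemma \ref{lem:base}, $v-a(I_0)$ is a sum of distinct flips of total norm at most some $G'=O(G)$.

\medskip\noindent\emph{Listing the flips.}
Both solutions are prefix solutions. For each weight $w$, we therefore only walk away from the end of the prefix of $I_0$, in both directions, while the accumulated norm is at most $G'$. Let $\mathcal{F}$ be the set of flips met. The $j$-th step of a walk shows that one of $\pm jw$ is a weight of $[O(G)M(o)]$. This set has $\tO(\mu(o,U))$ weights, by Lemma \ref{lem:measure}(a) and because $e\in M(o)$. By the divisor bound, a nonzero vector of $\cT$ equals $jw$ for only $T^{o(1)}$ pairs $(j,w)$. Hence $|\mathcal{F}|\le T^{o(1)}\mu(o,U)$.

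\medskip\noindent\emph{Color coding.}
We now follow \cite{Bri}. Split $\mathcal{F}$ into classes indexed by $h=1,2,4,\dots$, stopping at the first $h\ge|\mathcal{F}|$. Class $h$ holds the flips with norm in $(G'/(2h),G'/h]$, and the last class also holds all smaller flips. Our solution uses at most $2h$ flips of class $h$. Let $\zeta=\eta/\log^3T$.

Split class $h$ at random into $h$ groups. With high probability the solution uses at most $s=O(\log T)$ flips in each group. Round the profit of each flip down to a multiple of $\zeta/(hs^2)$. Color each group at random with $s^2$ colors, and compute all sums of at most one flip per color, as (weight, profit) pairs. Repeat this $O(\log T)$ times and take the union. With high probability, some repetition gives distinct colors to the flips that the solution uses in the group.

Add up the sets of the groups along a balanced binary tree, using Lemma \ref{lem:conv}. On the level with $h'$ nodes, round all profits down to multiples of $\zeta/h'$. Then add up the sets of all classes, and add $U+\pi(a(I_0))$ with its profits rounded down to multiples of $\zeta$. Output the points whose weight is in $\cT$.

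No flip is used twice and all rounding is downward, so the output is on or below the graph. Each level of each tree loses $O(\zeta)$ in total. The overall loss is $O(\zeta\log^2T)\le\eta$.

\medskip\noindent\emph{Running time.}
Consider a level with $h'$ nodes. A sum at one of its nodes has at most $s^2h/h'$ flips, each of norm at most $G'/h$, and has lost $\tO(\zeta/h')$ to rounding. Since $e\in M(o)$, there is $G''=\tO(1)$ such that these sums lie in $[(G''/h')M(o)]$, even after their profits are thickened by $\pm\zeta/h'$. The same holds for the partial sums inside a group. If the class is nonempty, this set has two distinct weights. By Lemma \ref{lem:measure}, the sets on the level have total size
\[
h'\cdot\tO(h'/\zeta)\cdot\mu\big([(G''/h')M(o)]\big)
\le\tO(1/\zeta)\cdot\mu\big([G''M(o)]\big)\le\tO(\mu(o,U)/\eta).
\]
The sums across classes, and the final sum, lie in translates of $U+[\tO(1)M(o)]$ and obey the same bound. Lemma \ref{lem:conv} finishes the proof.
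\end{proof}

\subsection{Adding the Batches}

We say that a table $f'$ \emph{approximates $f$ within $\eta$} if $f-\eta\le f'\le f$. In particular, both tables then have the same finite entries.

\begin{lemma}\label{lem:step}
In the setting of Section \ref{sec:refine}, we can approximate $f\oplus Y$ within $\eta$ in $O(T^{1+\eps/2}/\eta)$ time, with high probability.
\end{lemma}

\begin{proof}
Choose the exponent of $\Gamma$ so small that both $K^2$ and the factor $K^{O(D)}$ of Lemma \ref{lem:refine} are at most $T^{\eps/10}$. Compute the lifting, and start from the cell of Lemma \ref{lem:root}, with $\alpha_0=k/\tO(1)\le k$. While $\alpha_j\ge K^2\rho'$, refine every current cell and put $\alpha_{j+1}=\alpha_j/(G^{m+1}K)$.

After $j$ rounds, all cells are $\alpha_j$-wide and together they cover all optimal pairs. We have $\alpha_j\ge1$ and $K^j\le k$, so $j=O(1)$. By Lemma \ref{lem:refine}(iii), the total cost $\mu_j$ of the cells satisfies
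\[
\mu_j/\alpha_j\le\tO(T\,\Gamma^{2Dj})\le\tO(T\,k^{2D/L})\le\tO(T^{1+\eps/10}).
\]
Each round therefore takes $\tO(T^{1+\eps/5})$ time. At the end $\alpha_j<K^2\rho'$, so $\mu_j=\tO(T^{1+\eps/4})$.

Evaluate every final cell by Lemma \ref{lem:eval}, and keep the largest profit at each weight. For each feasible target, fix one optimal pair and one cell that covers it. A union bound over the targets gives correctness.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $d\ge1$ and $\eps>0$. For every $\eta\in(0,1]$, the table $\opt$ of All-Target Bounded Knapsack can be approximated within $\eta p_{\max}$ in $\tO(n)+O(T^{1+\eps}/\eta)$ time, with high probability.
\end{theorem}

\begin{proof}
Let $A$ be the set of all items. While $k=k(A)>T^{\eps/10}$, do the following. Let $\kappa$ be the power of two in $(k/2,k]$, and let $A'$ be the set of items of $A$ with size at most $2d/\kappa$. Some $k$ items have total size at most $d$, so $|A'|\ge k/2$. Select a batch $Y\subseteq A'$ by Lemma \ref{lem:batch}, and remove it from $A$. This batch has at least $k/4$ items, each of size at most $4d/k$.

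The value $\kappa$ never increases, and while it stays the same, each step at least halves $|A'|$. So there are $O(\log^2T)$ batches. Put $\eta'=\eta/\log^3T$.

For the items that remain, every solution has at most $k\le T^{\eps/10}$ items. Round their profits down to multiples of $\eta'/k$, and color them at random with $k^2$ colors. Compute all sums of at most one item per color, one color at a time, discarding weights outside $\cT$. Every set in this computation has $O(Tk^2/\eta')$ points. A fixed solution gets distinct colors with probability at least $1/2$. After $O(\log T)$ repetitions we have approximated the table of these items within $\eta'$, in $\tO(k^4T/\eta')$ time.

Now add the batches back in reverse order by Lemma \ref{lem:step}, each with error $\eta'$. Consider the moment when we add a batch $Y$ that was removed from $A$. The current table approximates the table of $A\setminus Y$ within $1$, so its finite values lie in $[-k(A)-1,k(A)+1]$, as required. The operation $\oplus$ is monotone and commutes with adding constants. The errors therefore add up to $O(\eta'\log^2T)\le\eta$.
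\end{proof}

\begin{theorem}\label{thm:exact}
For fixed $d$ and $\eps>0$, All-Target Bounded Knapsack with integer profits in $[-p,p]$, $p\ge1$, can be solved exactly in $\tO(n)+O(T^{1+\eps}p)$ time, with high probability.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $\eta=1/(2p)$, and round the answers up to integers.
\end{proof}

\begin{theorem}\label{thm:coin}
For fixed $\eps>0$, All-Target Bounded CoinChange and its largest-cardinality version can be solved in $\tO(n)+O(t^{1+\eps})$ time, with high probability.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:exact} with $d=1$ and all profits equal to $-1$, or all equal to $1$.
\end{proof}

\section{Conclusion}

We showed that All-Target CoinChange can be solved in almost-linear time even when the supply is limited, and that the same holds for exact-weight Knapsack with small profits in any fixed dimension. It remains open to derandomize the algorithm and to replace $t^\eps$ by a polylogarithmic factor. Our refinement loses factors at least exponential in the lifted dimension, which is why we keep that dimension constant. The corresponding question for SubsetSum parameterized by the largest item is also open \cite{JM}.

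\end{document}
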